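\documentclass[aps,prl,10pt,twocolumn,amsmath]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The number of fields sets a sharp limit on co-occurring Turing modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a model of dryland vegetation, two Turing instabilities with different driving mechanisms were found numerically to merge into a single mode, and it was asked whether this must always happen. We determine all the alternatives. A reaction-diffusion system with $n$ fields and any prescribed distinct diffusivities can have $m_1,m_2,\dots$ independent marginal modes at prescribed wavenumbers if and only if $n\ge\sum_i m_i+\max(1,M_{\rm odd})$, where $M_{\rm odd}$ is the number of odd $m_i$. Three fields thus suffice for two modes of equal wavenumber. For the vegetation model we prove that the mode is nevertheless single, locate the merging point exactly, and give a sharp criterion for the stable band near onset to extend from in-phase to anti-phase patterns.
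\end{abstract}

\maketitle

Several mechanisms can push the same uniform state toward a periodic pattern. Drylands offer a well understood case. Enhanced infiltration under plants makes vegetation patches wetter than their surroundings, whereas strong uptake combined with soil-water diffusion makes them drier~\cite{Rietkerk,Gilad}. Kinast \emph{et al.}~\cite{Kinast} followed the two resulting instabilities numerically to a point where they meet. They found one critical mode there and, beyond it, a band of stable patterns that passes from in-phase to anti-phase through ``rim'' patterns, in which soil water peaks at the patch edges. They asked whether coinciding instabilities with the same spectral properties always yield a single mode.

Much is known about the existence of one Turing instability in an $n$-field system. There are conditions on the kinetics for it to occur~\cite{VC}, and kinetics that produce it can be designed for any non-scalar diffusion matrix that is diagonalizable with positive eigenvalues~\cite{VCK}. Simultaneous instabilities have been studied in particular models. Two coupled layers, with four fields in all, can be marginal at two wavenumbers~\cite{Yang,Catlla}. Coupled Swift-Hohenberg equations, in which each field carries a built-in wavenumber, can have a double zero eigenvalue~\cite{Tateyama}.

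Such models assemble units that can each form a pattern alone. Indeed, $m$ uncoupled activator-inhibitor pairs trivially give $m$ modes with $2m$ fields. This says nothing about mechanisms that share their fields, as in the three-field vegetation model. To our knowledge, the number of modes that a given number of fields can support has not been determined.

Here we determine that number, for every distribution of the modes among wavenumbers. At a common wavenumber, $m$ modes require only $m+1$ fields. We then return to the vegetation model. We prove the single-mode merging and show that the full range of stable patterns is present near onset only if one dimensionless number exceeds unity. All results are analytical. The longer proofs are given in the Supplementary Material.

Consider $\mathbf U_t=\mathbf f(\mathbf U)+D\mathbf U_{xx}$ on the line, with $D={\rm diag}(d_1,\dots,d_n)$ and $d_l>0$. Let $J$ be the Jacobian of $\mathbf f$ at a uniform state, and put $\mu=k^2$. The growth rates $\sigma$ at wavenumber $k$ are the eigenvalues of $L(\mu)=J-\mu D$, that is, the roots of
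\begin{equation}
\chi(\sigma,\mu)=\det[\sigma-L(\mu)]=\sum_{j=0}^n\chi_j(\mu)\sigma^j ,
\end{equation}
where $\deg\chi_j\le n-j$. We speak of a \emph{stationary onset} if all growth rates have negative real part for all $\mu\ge0$, except for a zero root of multiplicity $m_i\ge1$ at each of finitely many distinct values $\mu_i>0$. The modes are \emph{independent} if $\dim\ker L(\mu_i)=m_i$. Let $M=\sum_i m_i$, and let $M_{\rm odd}$ be the number of odd $m_i$.

\begin{theorem}
Every stationary onset satisfies
\begin{equation}\label{count}
n\ge M+\max(1,M_{\rm odd}).
\end{equation}
Conversely, given any distinct $d_l>0$, any distinct $\mu_i>0$ and any $m_i$ obeying \eqref{count}, there is a real $J$ that has this onset, with independent modes.
\end{theorem}

For example, five fields can carry two modes at each of two wavenumbers, but they cannot carry one mode at each of three.

To prove \eqref{count}, put $t=\mu-\mu_i$ and $m=m_i$. The $m$ roots $\sigma_l$ that vanish at $t=0$ are those of a real factor $\sigma^m+c_1\sigma^{m-1}+c_2\sigma^{m-2}+\cdots$ of $\chi$ that is analytic in $t$ (set $c_2=0$ if $m=1$). Stability for both signs of $t$ gives $c_1,c_2\ge0$. Both vanish at $t=0$, so both are $O(t^2)$. The real parts of the roots have a common sign, and therefore
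\[
\sum_l|\sigma_l|^2=2\sum_l({\rm Re}\,\sigma_l)^2-\sum_l\sigma_l^2\le c_1^2+2c_2=O(t^2).
\]
Estimates of this kind are familiar from the study of stability boundaries~\cite{BO}. It follows that $\chi$ vanishes to total order $m_i$ at $(0,\mu_i)$:
\begin{equation}\label{order}
\chi_j(\mu)=O\big((\mu-\mu_i)^{m_i-j}\big),\qquad j<m_i .
\end{equation}

Each $\chi_j$ is positive for $\mu\ge0$ away from the $\mu_i$, so its zeros at the $\mu_i$ have even order. Counting the zeros of $\chi_0$ gives $M+M_{\rm odd}\le n$. If every $m_i$ is even, then $\chi_1$ vanishes at $\mu_i$ to order at least $m_i-1$, hence at least $m_i$, and $M\le n-1$. This proves \eqref{count}, even with cross-diffusion. The converse is proved in the Supplementary Material.

For instabilities that share their wavenumber we can say more. Equal diffusivities can be included, and each mode can be given its own control parameter.

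\begin{theorem}
Let $s$ be the largest number of fields that have the same diffusivity. A stationary onset with $m\ge1$ modes at a prescribed $\mu_1$ exists if and only if $m\le n-s$. In that case there is a family $J(\varepsilon_1,\dots,\varepsilon_m)$ whose uniform state is linearly stable exactly when all $\varepsilon_j<0$. Each open face $\varepsilon_j=0$ of this region is a single-mode onset at $\mu_1$, and the corner is an onset with $m$ independent modes.
\end{theorem}

Let the diffusivity $d$ occur $s$ times. On the line $\sigma=d(\mu_1-\mu)$ we have $\chi=\det[d\mu_1-J+\mu(D-d)]$, which has degree at most $n-s$ in $\mu$. It is nonzero at $\mu=0$ because $J$ is stable, and by \eqref{order} it vanishes to order at least $m$ at $\mu_1$. Hence $m\le n-s$.

For the construction, take distinct $d_l$ first and let $P(\sigma)=\prod_l(\sigma+d_l)$. By the Hermite-Biehler theorem, in Foster's partial-fraction form~\cite{Foster}, every real monic polynomial of degree $n$ with all roots in ${\rm Re}\,\sigma<0$ can be written as
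\begin{equation}\label{foster}
\sigma^e\prod_l(\sigma^2+\omega_l^2)\Big[\sigma+\tau+\frac{y_0^2}{\sigma}+\sum_l\frac{y_l^2\sigma}{\sigma^2+\omega_l^2}\Big],
\end{equation}
with $\tau,\omega_l,y_l>0$ and $1\le l\le(n-1-e)/2$. For even $n$ we have $e=1$ and $y_0>0$, and for odd $n$ we have $e=y_0=0$.

Apply this to $P$. Let $\Omega$ be the skew-symmetric matrix with blocks $\left(\begin{smallmatrix}0&\omega_l\\-\omega_l&0\end{smallmatrix}\right)$, and one $1\times1$ zero block if $e=1$. Let $\mathbf y$ have the corresponding entries $(y_l,0)$ and $y_0$. Define
\begin{align}
\hat D&=\begin{pmatrix}\tau&\mathbf y^T\\-\mathbf y&\Omega\end{pmatrix},\nonumber\\
\hat L(\mu)&={\rm diag}(-1-\tau\mu_1,\varepsilon_1,\dots,\varepsilon_{n-1})-(\mu-\mu_1)\hat D.\label{Lhat}
\end{align}
The Schur complement formula gives $\det(\sigma+\hat D)=P(\sigma)$. A real change of basis therefore turns $\hat D$ into $D$ and $\hat L$ into the form $J-\mu D$.

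The symmetric part of $\hat L$ is ${\rm diag}(-1-\tau\mu,\varepsilon_1,\dots)$, so ${\rm Re}\,\sigma\le0$ when all $\varepsilon_j\le0$. If ${\rm Re}\,\sigma=0$, the eigenvector $\mathbf x$ is annihilated by the diagonal matrix in \eqref{Lhat}, and $\sigma\mathbf x=-(\mu-\mu_1)\hat D\mathbf x$. Since $\hat D$ has only positive eigenvalues, this forces $\mu=\mu_1$. There $\hat L$ is diagonal and mode $j$ has growth rate exactly $\varepsilon_j$. This proves the theorem for $s=1$ and $m=n-1$.

For general $s$, divide the fields into $s$ groups, each with distinct diffusivities, and take the direct sum. For smaller $m$, fix the surplus $\varepsilon_j$ at negative values. This completes the proof.

The smallest example with two modes has $D={\rm diag}(1,2,3)$ and
\begin{equation}
J=\begin{pmatrix}-6&35&-35\\-7&37&-35\\-7&35&-32\end{pmatrix}.
\end{equation}
Here $\chi=\sigma^3+(6\mu+1)\sigma^2+(\mu-1)^2(11\sigma+6\mu+1)$, which is stable for every $\mu\ge0$ other than $1$. At $\mu=1$ the in-phase vector $(5,2,1)$ and the anti-phase vector $(5,-1,-2)$ are both marginal. The answer to the question of Ref.~\cite{Kinast} is thus negative even for three fully coupled fields.

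All the modes can also grow and saturate together. Add $-U_l^3$ to the $l$th equation in the basis of \eqref{Lhat}, and take an interval of length $\pi/\sqrt{\mu_1}$ with no-flux ends. The center-manifold equations are $\dot A_j=\varepsilon_jA_j-\frac34A_j^3+O(|A|^5)$. For small equal $\varepsilon_j>0$ they have $2^m$ stable states, each containing all $m$ modes.

The single mode of the vegetation model must therefore come from its particular structure. For biomass $b$, soil water $w$ and surface water $h$, the model is~\cite{Gilad,Kinast}
\begin{subequations}\label{model}
\begin{align}
b_t&=\nu w(1+\eta b)^2b(1-b/\kappa)-b+b_{xx},\\
w_t&=\mathcal I(b)h-\Lambda(b)w+\delta_ww_{xx},\\
h_t&=p-\mathcal I(b)h+\delta_h(h^2)_{xx}.
\end{align}
\end{subequations}
The water loss rate is $\Lambda=\nu(1-rb/\kappa)+\nu b(1+\eta b)^2$ with $0\le r\le1$. The infiltration rate is $\mathcal I=\alpha[1-q\phi/(b+q)]$, where $\phi\in[0,1]$ is the infiltration contrast. We take $\delta_w,\delta_h>0$.

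At a uniform vegetated state $(b_0,w_0,h_0)$ write $\Lambda_0=\Lambda(b_0)$, $\mathcal I_0=\mathcal I(b_0)$ and
\begin{align*}
a&=\frac{2\eta b_0}{1+\eta b_0}-\frac{b_0}{\kappa-b_0},&u&=\frac{b_0\Lambda'(b_0)}{\Lambda_0},\\
g&=\frac{b_0\mathcal I'(b_0)}{\mathcal I_0},&\theta&=\frac{2\delta_hp}{\mathcal I_0^2}.
\end{align*}
Since $\mathcal I_0h_0=p$, the quantities $b_0,a,u,\Lambda_0$ are independent of $\phi,\delta_w,\delta_h$. Both $g$ and $\theta$ increase with $\phi$.

\begin{theorem}
Let the state be linearly stable to uniform perturbations, and let $\mathcal I_0\ge a$ (which holds whenever $\mathcal I_0\ge2$). Then every onset is stationary and has exactly one mode. At fixed $\phi$, the values of $\delta_w$ that give stability form an interval, possibly empty. An onset at its lower end is in-phase, and one at its upper end is anti-phase. The two merge at $(\delta_w^*,\phi^*)$ exactly when $a>0$ and
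\begin{equation}\label{merge}
\frac{g\theta a}{1+\theta a}=u,\qquad
\delta_w^*=\frac{\Lambda_0}{a}\Big[\frac{u}{a(1+\theta a)}-1\Big]>0 .
\end{equation}
At that point $k^2=a$, and the mode has no soil-water component.
\end{theorem}

For perturbations measured relative to $b_0,w_0,h_0$,
\[
L=\begin{pmatrix}-l_1&1&0\\ \Lambda_0(g-u)&-l_2&\Lambda_0\\-\mathcal I_0g&0&-l_3\end{pmatrix},
\]
where $l_1=\mu-a$, $l_2=\Lambda_0+\delta_w\mu$ and $l_3=\mathcal I_0(1+\theta\mu)$. Expanding the determinant gives
\begin{align*}
\chi_2&=l_1+l_2+l_3,\\
\chi_1&=l_1l_2+l_1l_3+l_2l_3+\Lambda_0(u-g),\\
\chi_2\chi_1-\chi_0&=(l_1+l_2)(\chi_1+l_3^2)-\Lambda_0\mathcal I_0g .
\end{align*}
At $\mu=0$ all three are positive, and hence so is $l_1+l_2$. We also have $l_1+l_3\ge0$ and $l_2+l_3>0$. Since each $l_i$ increases with $\mu$, all three expressions increase with $\mu$.

By the Routh-Hurwitz criterion, stability can then be lost only through a simple zero root. It is decided by the sign of $\chi_0=-\Lambda_0l_3E$, where
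\begin{equation}
E(\mu)=(a-\mu)\Big(1+\frac{\delta_w\mu}{\Lambda_0}\Big)+\frac{g\theta\mu}{1+\theta\mu}-u .
\end{equation}
This function is strictly concave and $E(0)<0$. An onset therefore has a unique critical value $\mu_c>0$. The first row of $L$ shows that the water-to-biomass ratio of the mode is $\mu_c-a$.

Because $E$ is affine in $\delta_w$, its maximum over $\mu\ge0$ is convex in $\delta_w$. At an onset the slope of this maximum is $\mu_c(a-\mu_c)/\Lambda_0$. The stable set is thus an interval, with $\mu_c>a$ at its lower end and $\mu_c<a$ at its upper end. The ends meet when the maximum and its slope both vanish. This means $E(a)=E'(a)=0$, which is \eqref{merge}, and the proof is complete. The first equation of \eqref{merge} fixes $\phi^*$ uniquely, since its left side increases with $\phi$.

At the merging point the soil-water profile is set by the second harmonic. Moving across the band of stable wavenumbers restores the first harmonic, and pattern diversity depends on which of the two dominates at the band edges.

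To make this precise, let $F=E/(1+\delta_w\mu/\Lambda_0)$. Evaluate $\beta=-\frac12\partial_\mu^2F>0$ and $F_\phi=\partial_\phi F>0$ at the merging point. Let $\phi_c(\delta_w)$ be the threshold curve, with critical value $\mu_c(\delta_w)$, and put $\varepsilon=F_\phi\,(\phi-\phi_c)$. The periodic branch with $k^2=a$ and $\delta_w=\delta_w^*$ defines two further constants, $\gamma$ and $w_2$:
\begin{align*}
b/b_0&=1+A\cos kx+O(A^2),\qquad\varepsilon=\gamma A^2+O(A^4),\\
w/w_0&={\rm const}+w_2A^2\cos2kx+O(A^3).
\end{align*}
We call a pattern in-phase (anti-phase) if $w$ falls (rises) monotonically from a biomass maximum to the next minimum. For $\gamma,\varepsilon>0$ set
\begin{equation}
\Gamma=\sqrt{\frac{\gamma}{32\beta w_2^2}},\qquad\Delta=(\mu_c-a)\sqrt{\frac{3\beta}{\varepsilon}} .
\end{equation}
In the next theorem, each inequality on $z$, $\rho$ or $\Gamma(1-|\Delta|)$ is meant with an arbitrary fixed margin, and the conclusion holds sufficiently close to the merging point.

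\begin{theorem}
Let the hypotheses of Theorem 3 hold at a merging point, and let $\gamma w_2\neq0$. If $\gamma<0$, the bifurcating periodic patterns are unstable. If $\gamma>0$, they exist for $k^2=\mu_c+z\sqrt{\varepsilon/(3\beta)}$ with $|z|<\sqrt3$. They are spectrally stable on the line for $|z|<1$ and unstable for $|z|>1$. Put
\begin{equation}\label{rho}
\rho=\Gamma\,(\Delta+z)\sqrt{2/(3-z^2)} .
\end{equation}
The pattern is in-phase for $\rho>1$ and anti-phase for $\rho<-1$. For $|\rho|<1$, $w$ has one extremum on each flank of a patch, which is a maximum (a rim) if $w_2<0$ and a minimum if $w_2>0$. The stable band contains both in-phase and anti-phase patterns if
\begin{equation}\label{crit}
\Gamma\,(1-|\Delta|)>1,
\end{equation}
and does not if the inequality is reversed.
\end{theorem}

For $\Gamma>1$ the full range of patterns occupies a wedge that reaches the merging point. To leading order it is $\varepsilon>3\beta(\mu_c-a)^2/(1-1/\Gamma)^2$. For $\Gamma<1$ there is no such wedge.

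Both cases occur in \eqref{model}. Fix $0<\lambda<1$ and take $\nu=\alpha=1$, $r=0$, $\eta=1/\kappa=b_0$ and $q=b_0(1-\lambda)/\lambda$. Choose $p$ so that $b_0$ is the uniform biomass, and choose $\phi^*$ and $\delta_h$ so that $g=2u$ and $\theta a=1$. We show in the Supplementary Material that, as $b_0\to0$,
\begin{align}
\frac{\gamma}{a}&\to\frac{31+80\lambda-194\lambda^2}{108},\qquad\frac{w_2}{a}\to\frac{1-8\lambda}{18},\nonumber\\
\Gamma^2&\to\frac{31+80\lambda-194\lambda^2}{16(1-8\lambda)^2}.\label{limit}
\end{align}
Take $b_0$ small and $\delta_w=\delta_w^*$, so that $\Delta=0$. For $\lambda=1/4$ we get $\Gamma^2\to311/128$. The stable band then runs from anti-phase patterns at long wavelengths, through rims, to in-phase patterns at short wavelengths. This establishes, on an open set of parameters, the scenario computed in Ref.~\cite{Kinast}. For $\lambda=1/2$ we get $\Gamma^2\to5/32$, and every stable pattern in the band is a rim pattern. For $\lambda=3/4$ we get $\gamma<0$, and none is stable.

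These results bear on the proposal that merging instabilities widen the range of habitats in drylands~\cite{Kinast}. The wavelength at the merging point, $2\pi/\sqrt a$, does not depend on the water transport coefficients. Whether wet patches, wet rims and wet gaps are all available near that point depends on $\Gamma$ and $w_2$. In the family above, both are controlled by the degree $\lambda$ to which infiltration has saturated. Theorem 4 concerns small amplitudes in one dimension and does not exclude a wider range of patterns farther from onset.

One case of the counting problem remains open. Theorem 1 covers several wavenumbers with distinct diffusivities, and Theorem 2 covers one wavenumber with arbitrary diffusivities. We do not know the sharp count when there are several wavenumbers and some diffusivities coincide.

\bigskip
\begin{center}\textbf{Supplementary Material}\end{center}

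Auxiliary symbols introduced in each part are local to that part.

\medskip
\emph{Converse part of Theorem 1.} Divide the $\mu_i$ into $\max(1,M_{\rm odd})$ groups, each containing at most one odd $m_i$. Give each group one field more than it has modes, and let any remaining fields decay without coupling. By taking a direct sum, we may assume $n=M+1$ and $M_{\rm odd}\le1$. Then $e=M_{\rm odd}$ in \eqref{foster}. If there is an odd multiplicity, we call it $m_1$. We first construct $\chi$ and then realize it by a matrix.

\emph{Step 1: a polynomial with no growing roots.} Let $T=1+\vartheta\sigma\partial_\sigma$ with $\vartheta>0$. This operator multiplies $\sigma^j$ by $1+j\vartheta$. For small $\vartheta$ the monic polynomial $\tilde P=(1+n\vartheta)^nT^{-n}P$ is stable, so it has an expansion \eqref{foster}.

Assign $\lfloor m_i/2\rfloor$ of the indices $l\ge1$ to $\mu_i$, and put $t_l=\mu-\mu_i$ for these indices. Put $t_0=\mu-\mu_1$, and define
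\begin{multline*}
\tilde\chi=\sigma^e\prod_l(\sigma^2+\omega_l^2t_l^2)\\
\times\Big[\sigma+1+\tau\mu+\frac{y_0^2t_0^2}{\sigma}+\sum_l\frac{y_l^2t_l^2\sigma}{\sigma^2+\omega_l^2t_l^2}\Big].
\end{multline*}
This is a polynomial of total degree $n$, monic in $\sigma$, whose part of top degree is $\mu^n\tilde P(\sigma/\mu)$. Inspection of its terms gives three properties.

(i) It satisfies \eqref{order}.

(ii) At $\mu=\mu_i$, the root $\sigma=0$ has multiplicity exactly $m_i$.

(iii) $\tilde\chi(0,\mu)$ equals $\prod_l\omega_l^2t_l^2$ times $1+\tau\mu$ if $e=0$, or times $y_0^2t_0^2$ if $e=1$. Its $n$ roots are therefore the $\mu_i$, with multiplicities $2\lceil m_i/2\rceil$, together with $-1/\tau$ if $e=0$.

For $\mu\ge0$ there is no root with ${\rm Re}\,\sigma>0$, because the bracket has positive real part there. The coefficient of $\sigma^{n-1}$ is $1+\tau\mu>0$.

\emph{Step 2: removal of imaginary roots.} We adapt Nuij's method of splitting multiple roots~\cite{Nuij}. Let $f(\sigma)$ have degree $n$, positive coefficients of $\sigma^n$ and $\sigma^{n-1}$, and roots $\sigma_l$ with ${\rm Re}\,\sigma_l\le0$. At least one root then has negative real part. If ${\rm Re}\,\sigma\ge0$ and $\sigma f(\sigma)\ne0$, we have
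\[
{\rm Re}\,\frac{Tf}{\sigma f}={\rm Re}\,\frac1\sigma+\vartheta\sum_l{\rm Re}\,\frac1{\sigma-\sigma_l}>0 .
\]
So $Tf$ acquires no new nonzero root in the closed right half-plane, and it again satisfies the hypotheses on $f$. Each nonzero root of $f$ loses one unit of multiplicity.

Hence $\chi=(1+n\vartheta)^{-n}T^n\tilde\chi$ has no nonzero root with ${\rm Re}\,\sigma\ge0$ for any $\mu\ge0$. Each coefficient $\tilde\chi_j$ has only been multiplied by a positive constant, so (i)--(iii) persist. Thus $\chi$ describes the required onset, and its part of top degree is $\prod_l(\sigma+d_l\mu)$.

\emph{Step 3: realization with independent modes.} Determinantal representations of bivariate polynomials are classical, and Ref.~\cite{Plestenjak} gives an explicit construction. We need a real one with prescribed kernels.

List the roots of $\chi_0$ as $x_1,\dots,x_n$, with equal roots adjacent and $\mu_1$ first. Let $N$ have diagonal $(x_l)$. If $e=1$, give it also the unknown entries $N_{1,j+1}=-\xi_j$ for $1\le j\le m_1$. All other entries of $N$, and all other $\xi_j$, are zero. On the first block $N-\mu_1$ then has rank at most one, and $\dim\ker(N-\mu_i)\ge m_i$ for every $i$. Let $C$ be upper Hessenberg, with subdiagonal entries $-1$ and unknown entries $C_{pq}$ for $p\le q$. We will solve
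\begin{equation}\label{real}
\frac{\det(\mu-N+\sigma C)}{\prod_l(\mu-x_l)}=\sum_j\frac{\chi_j}{\chi_0}\,\sigma^j .
\end{equation}

Put $W_{pq}=\prod_{l=p}^q(\mu-x_l)^{-1}$. By the Hessenberg expansion, the left side is a sum over collections of disjoint intervals $[p,q]\subset[1,n]$. Each collection contributes the product of the weights
\[
\big(C_{pq}\,\sigma^{q-p+1}+\delta_{p1}\,\xi_{q-1}\,\sigma^{q-1}\big)W_{pq}.
\]
For $j\ge1$ the coefficient of $\sigma^j$ is therefore
\begin{equation}\label{level}
\xi_jW_{1,j+1}+\sum_pC_{p,p+j-1}W_{p,p+j-1}+B_j ,
\end{equation}
where $B_j$ contains only unknowns that first appear at lower powers of $\sigma$.

Let $\mathcal R_j$ be the space of real rational functions that are $O(\mu^{-j})$ at infinity, whose denominator divides $\chi_0$, and whose poles have order at most $j$, with order $j+1$ allowed at $\mu_1$ if $e=1$. By (i) and (iii), $\chi_j/\chi_0\in\mathcal R_j$. Each term of \eqref{level} also lies in $\mathcal R_j$. Indeed, it has either $j$ factors $(\mu-x_l)^{-1}$ with distinct $l$, or, if it contains some $\xi$, $j+1$ such factors of which at least two belong to $\mu_1$.

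The functions $W$ that multiply unknowns in \eqref{level} span $\mathcal R_j$. To see this, suppose the denominator of $R\in\mathcal R_j$ divides $\prod_{l\le q}(\mu-x_l)$, with $q\ge j$. Let $x_q$ occur $t$ times among $x_1,\dots,x_q$. If $R$ has a pole of order $t$ at $x_q$, there are two cases. Either $t\le j$, and $W_{q-j+1,q}$ has a pole of that order there. Or $e=1$ and $t=q=j+1$, and $W_{1,j+1}$ has one. Subtracting a multiple of this function, when necessary, lowers $q$ by one. We end with a denominator of degree less than $j$, and then $R=O(\mu^{-j})$ forces $R=0$.

Equation \eqref{real} can thus be solved successively for $j=1,\dots,n$. Its terms of top degree give $\det(\mu+\sigma C)=\prod_l(\mu+\sigma/d_l)$. Since the $d_l$ are distinct, $C=VD^{-1}V^{-1}$ with $V$ real. For $J=DV^{-1}NV$ we obtain
\[
\sigma-J+\mu D=DV^{-1}(\mu-N+\sigma C)V .
\]
The determinant of this matrix is $\chi$, and $\dim\ker L(\mu_i)\ge m_i$. Equality follows from (ii). \hfill$\square$

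\medskip
\emph{Proof of Theorem 4.} Put $X=kx$, and consider even $2\pi$-periodic steady states in which $\cos X$ has coefficient $A$ in $b/b_0$. At the merging point, $L(j^2a)$ is invertible for $j=0,2,3,\dots$, and the lower $2\times2$ block of $L(a)$ is invertible. The implicit function theorem therefore solves all equations, analytically and in any sufficiently smooth Sobolev space, except the $\cos X$ component of the biomass equation.

A half-period shift reverses the sign of $A$. The remaining equation thus has the form $A(F-\tilde\gamma A^2)=0$, where $\tilde\gamma$ is analytic and equals $\gamma$ at the merging point. It determines $\phi$ as an analytic function of $A^2$, $Q=\mu-\mu_c$ and $\delta_w$, with
\begin{equation}\label{branch}
\varepsilon=\beta Q^2+\gamma A^2+o(Q^2+A^2).
\end{equation}
This gives the existence range.

The first harmonic of $w/w_0$ is $(\mu-a)A+O(A^3)$, by the biomass equation. The derivative of a smooth even periodic function is divisible by $\sin X$. Hence, for $A>0$,
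\[
\frac{w_X}{w_0}=-A^2\sin X\Big[\frac{\mu-a}{A}+4w_2\cos X+o(1)\Big],
\]
where the remainder is small in $C^1$. By \eqref{branch}, $(\mu-a)/(4|w_2|A)=\rho\,[1+o(1)]$. The sign changes of the bracket give the stated shapes.

The stability boundary is that of Eckhaus~\cite{Eckhaus}. We verify it for the quasilinear system \eqref{model} by a Bloch reduction, in the manner of Ref.~\cite{Mielke}. In the linearization about the pattern, replace $\partial_X$ by $\partial_X+i\zeta$ with $|\zeta|\le\frac12$. These operators form an analytic, uniformly elliptic family. By Theorem 3 and perturbation theory, their spectra stay strictly in the left half-plane, except for two eigenvalues when $\zeta$ is small.

Apply the spectral projection to the critical vector times $e^{\pm iX}$. In this basis the two eigenvalues are those of an analytic $2\times2$ matrix $\mathcal M$, which is even in $A$ by the half-period shift. Near onset the critical growth rate of the uniform state is $KF$, with $K>0$ analytic. At $A=0$, $\mathcal M$ is diagonal, and its entries are these growth rates at $\mu(1\pm\zeta)^2$, with $F(\mu)=0$.

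At $\zeta=0$, reflection symmetry gives the eigenvectors $(1,-1)$ and $(1,1)$. The first has eigenvalue zero, by translation invariance. The second has eigenvalue $-2K\gamma A^2[1+o(1)]$. This follows from the exchange-of-stability formula~\cite{CR}, according to which the critical eigenvalue on a branch bifurcating from a simple eigenvalue is asymptotic to $-A(\partial_A\phi)(\partial_\phi\sigma)$. The case $\gamma<0$ is now settled.

With $Y=2\mu_c\zeta$, these facts determine $\mathcal M$ to second order:
\begin{align*}
\mathcal M_{11},\mathcal M_{22}&=-K[\beta(Y^2\pm2QY)+\gamma A^2]+O_3,\\
\mathcal M_{12},\mathcal M_{21}&=-K\gamma A^2+O_3 .
\end{align*}
Here $O_3$ is of third order in $(A,Q,Y)$, uniformly in $\delta_w$. The coefficients $K,\beta,\gamma$ are taken on the threshold curve and are continuous in $\delta_w$.

Reflection and complex conjugation each reverse $\zeta$. The trace and determinant are therefore real and even in $Y$. The determinant vanishes at $Y=0$, so it is divisible by $Y^2$, and
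\begin{align*}
{\rm tr}\,\mathcal M&=-2K(\beta Y^2+\gamma A^2)+O_3,\\
\det\mathcal M&=K^2\beta Y^2\,[\beta Y^2+2\gamma A^2-4\beta Q^2+O_3].
\end{align*}
The pattern is thus stable if $2\beta Q^2/(\gamma A^2)<1$ and unstable if this ratio exceeds $1$, in each case with a fixed margin. By \eqref{branch}, these are the cases $|z|<1$ and $|z|>1$.

Finally, $\partial_z\rho$ has the sign of $3+\Delta z$. For $|\Delta|<1$, $\rho$ therefore increases from $\Gamma(\Delta-1)$ to $\Gamma(\Delta+1)$ across the stable band. For $|\Delta|\ge1$ it does not change sign there. This gives \eqref{crit}. \hfill$\square$

\medskip
\emph{Derivation of \eqref{limit}.} In this family $a\sim b_0^2$, $u\sim b_0$, $\phi^*=O(b_0)$ and $\Lambda_0,\mathcal I_0\to1$. Conditions \eqref{merge} hold, with $\delta_w^*a^2/(\Lambda_0u)\to\frac12$. At $\mu=0$ we have $\chi_2\to2$ and $\chi_1\to1$, while $\chi_0=\Lambda_0\mathcal I_0(u-a)$ is small and positive. The hypotheses of Theorem 3 therefore hold for small $b_0$.

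Write $b=b_0(1+v)$, $w=w_0(1+aZ)$, $h=h_0(1+uH)$ and $\mu=a\hat\mu$. We have exactly $\mathcal I/\mathcal I_0=1+g\psi$, where $\psi=v/(1+\lambda v)$. Divide the three steady equations by $ab_0$, $up$ and $up$. As $b_0\to0$ they converge, with all their Taylor coefficients, to
\begin{gather*}
\hat\mu v''+(1+v)(v+Z)=0,\\
\tfrac12\hat\mu Z''+H+2\psi-v=0,\qquad\hat\mu H''-H=2\psi .
\end{gather*}
The linear systems solved below are nonsingular, so the rescaled coefficients converge to those of this limit.

Denote cosine coefficients by subscripts. The last two equations give $v_0=0$ and
\[
Z_j=\frac{4\psi_j}{1+j^2\hat\mu}-\frac{2v_j}{j^2\hat\mu},\qquad j\ge1 .
\]
At linear order, $F/a\to-(\hat\mu-1)^2(\hat\mu+2)/[\hat\mu(1+\hat\mu)]$. Hence $a\beta\to3/2$.

Now set $\hat\mu=1$ and $v_1=A$. At second order, $Z_0=-A^2/2$ and
\[
3v_2=\tfrac12A^2+Z_2,\qquad Z_2=\tfrac3{10}v_2-\tfrac25\lambda A^2 .
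\]
Thus $v_2=(5-4\lambda)A^2/27$ and $Z_2=(1-8\lambda)A^2/18$, which gives the limit of $w_2/a$.

At third order, $Z_1=\frac32\lambda^2A^3-2\lambda Av_2$. The $\cos X$ component of the left side of the first equation is then
\[
Z_1+A\big(v_2+Z_0+\tfrac12Z_2\big)=-\frac{31+80\lambda-194\lambda^2}{108}\,A^3 .
\]
This is the limit of $-(\gamma/a)A^3$. Substituting the three limits into $\Gamma^2=\gamma/(32\beta w_2^2)$ completes the derivation. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Rietkerk} M. Rietkerk \emph{et al.}, Am. Nat. \textbf{160}, 524 (2002).
\bibitem{Gilad} E. Gilad, J. von Hardenberg, A. Provenzale, M. Shachak, and E. Meron, Phys. Rev. Lett. \textbf{93}, 098105 (2004); J. Theor. Biol. \textbf{244}, 680 (2007).
\bibitem{Kinast} S. Kinast, Y. R. Zelnik, G. Bel, and E. Meron, arXiv:1311.0411; Phys. Rev. Lett. \textbf{112}, 078701 (2014).
\bibitem{VC} E. Villar-Sep\'ulveda and A. R. Champneys, J. Math. Biol. \textbf{86}, 39 (2023).
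\bibitem{VCK} E. Villar-Sep\'ulveda, A. R. Champneys, and A. L. Krause, arXiv:2409.06860.
\bibitem{Yang} L. Yang, M. Dolnik, A. M. Zhabotinsky, and I. R. Epstein, Phys. Rev. Lett. \textbf{88}, 208303 (2002).
\bibitem{Catlla} A. J. Catll\'a, A. McNamara, and C. M. Topaz, Phys. Rev. E \textbf{85}, 026215 (2012); arXiv:1201.4417.
\bibitem{Tateyama} Y. Tateyama, D. Greve, H. Ito, S. Komura, H. Kitahata, and U. Thiele, Chaos \textbf{36}, 073149 (2026); arXiv:2602.04325.
\bibitem{BO} J. V. Burke and M. L. Overton, SIAM J. Control Optim. \textbf{39}, 1651 (2001).
\bibitem{Foster} R. M. Foster, Bell Syst. Tech. J. \textbf{3}, 259 (1924); F. R. Gantmacher, \emph{The Theory of Matrices} (Chelsea, New York, 1959), Vol. 2, Chap. XV.
\bibitem{Nuij} W. Nuij, Math. Scand. \textbf{23}, 69 (1968).
\bibitem{Plestenjak} B. Plestenjak, arXiv:1607.03969.
\bibitem{Eckhaus} W. Eckhaus, \emph{Studies in Non-Linear Stability Theory} (Springer, Berlin, 1965).
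\bibitem{Mielke} A. Mielke, Commun. Math. Phys. \textbf{189}, 829 (1997).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. \textbf{52}, 161 (1973).
\end{thebibliography}
\end{document}
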